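\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\sm}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
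\newtheorem{remark}{Remark}[section]

\title{Solvation at Finite Concentration and Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider charged molecules in a variational implicit solvent, where they interact through a free boundary and through the dielectric medium that it encloses. The known many-particle limits of this model concern zero temperature and vanishing concentration. We determine the large box limit at every concentration and every temperature, for general containers and external charges. The limit is macroscopic electrostatics with a convex constitutive law, and it governs the large deviations of the concentrations. Neutral solutes form a nonlinear dielectric. Ions of both signs always form a perfect conductor, inside which the potential stays bounded in the mean even if the applied voltage grows like the size of the box. Neither a mean-field ionic term nor charge symmetry is assumed. Finally, we prove that the free energy of a dilute electrolyte obeys the Debye--H\"uckel limiting law, with the cavities entering only through the solvation energies of single molecules.
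\end{abstract}

\section{Introduction}

The variational implicit solvent model \cite{DSM}, in the sharp interface form studied by Dai, Li, and Lu \cite{DLL}, assigns to a configuration $X$ of solute molecules in a region $\Lambda\subseteq\R^3$ the energy
\begin{equation}\label{eq:model}
\inf_{u:\Lambda\to\{0,1\}}\bigg[\int_\Lambda\big(\beta(1-u)+uU_X\big)\,dx+\gamma|\nabla u|(\Lambda)+\max_{\psi\in H^1_0(\Lambda)}\int_\Lambda\Big(Q_X\psi-\frac{\eps(u)}2|\nabla\psi|^2-uB(\psi)\Big)dx\bigg].
\end{equation}
The solvent fills $\{u=1\}$ and has permittivity $\eps(1)=\eps_1$. The cavities $\{u=0\}$ have permittivity $\eps(0)=\eps_0$, and they are opened against the pressure $\beta$ and the surface tension $\gamma$. The solutes act on the solvent through a Lennard-Jones potential $U_X$ and carry the charge density $Q_X$. The optional term $B$ is a mean-field description of additional mobile ions.

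Ginster and Gladbach \cite{GG} asked for the effective energy of many solutes in a box of size $L\to\infty$. They computed $\Gamma$-limits for $o(L^3)$ molecules. A superquadratic $B$ screens the electrical interaction, whereas for $B=0$ a Coulomb term appears once there are of order $L$ molecules. A real solution, however, contains of order $L^3$ molecules and has positive temperature. Its screening should also be produced by the dissolved ions themselves, without being postulated through $B$.

We treat this situation. We set $B=0$, count all ions among the solutes, and derive the effective free energy at all concentrations and temperatures (Theorems \ref{thm:gamma} and \ref{thm:macro}). We then prove that ions of both signs always screen (Theorem \ref{thm:screen}), and we compute the free energy of a dilute electrolyte through the Debye--H\"uckel order (Theorem \ref{thm:DH}).

As far as we know, not even the existence of the thermodynamic limit has been established for \eqref{eq:model}. For Coulomb pair interactions it is due to Lieb and Lebowitz \cite{LL}, and Penrose and Smith \cite{PS} included a constant field by prescribing its flux through the walls. Dipolar and polarizable media in zero field are treated in \cite{Gr,BGW}. The shape dependence in an applied field, a question raised in \cite{BGW,Le}, was recently obtained for rigid lattice dipoles in ellipsoids \cite{JQ}. Continuum limits for prescribed random charges are studied in \cite{JD}. At low density, Brydges and Federbush \cite{BF} and Imbrie \cite{Im} proved exponential screening, and Kennedy \cite{Ke} justified the Debye--H\"uckel theory \cite{DH} for charge symmetric systems; see the review \cite{BM}. These low density results concern a homogeneous dielectric.

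The difficulty with \eqref{eq:model} is that the dielectric is itself the solution of a nonconvex problem which involves all molecules. The interaction has long range and is not a sum over pairs, so neither Newton's theorem nor the sine-Gordon transformation applies. Our first tool is Lemma \ref{lem:close}, which isolates a dense cube electrically at a small cost in energy and entropy. It is a relative of the screening constructions in \cite{ACO,SS,LS}, and we combine it with the blow-up method of homogenization (see \cite{BFL}, and \cite{KL} for positive temperature). The second tool is a two-sided comparison of \eqref{eq:model} with a pair interaction between dressed charges (Lemmas \ref{lem:Ilow} and \ref{lem:Iup}). In the lower bound the dressing depends on the whole configuration, and we control it uniformly, one length scale at a time.

\subsection{Setting of the Problem}

We use molecular units, so that $L$ corresponds to $1/r$ in \cite{GG}. We write $K_\ell=(-\ell/2,\ell/2)^3$. The space $H^1_0$ is the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|_2$, and its pairing with $H^{-1}$ is written as an integral. The electric field lives in $L\Omega$, the solutes are confined to $L\omega$, and there are $N$ species. We make the following assumptions.
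\begin{itemize}
\item[(L)] $\Omega$ is $\R^3$ or a bounded Lipschitz domain. The set $\omega$ is a bounded Lipschitz domain with $\omega=\Omega$ or $\overline\omega\subset\Omega$.
\item[(A1)] $\eps_1\ge\eps_0>0$, $\beta>0$, $\gamma\ge0$, and the temperature satisfies $T\ge0$.
\item[(A2)] Species $i$ has a charge density $\phi_i\in L^\infty(\R^3)$ and a Borel potential $U_i:\R^3\to(-\infty,\infty]$ whose negative part $U_i^-$ is integrable. For some $R\ge2$ we have $\phi_i=0$ and $U_i\le0$ outside $B_R$.
\end{itemize}
The total charges $q_i=\int\phi_i$ satisfy one of the following conditions.
\begin{itemize}
\item[(Q0)] All $q_i$ vanish.
\item[(Q1)] The $q_i$ are integers with greatest common divisor $1$, and both signs occur. Some $q_i$ may vanish.
\end{itemize}

Fix a closed subgroup $\mathcal G\subseteq SO(3)$; in \cite{GG} it is trivial. A \emph{molecule} $m=(x_m,i,O)$ consists of a center, a species, and an orientation $O\in\mathcal G$. We denote its charge by $q_m$ and the rotated and translated copies of $\phi_i,U_i$ by $\phi_m,U_m$. A \emph{configuration} $X$ is a finite family of molecules. We write $n(X)\in\N_0^N$ for the numbers of molecules of each species, $|X|$ for their sum, and $X_A$ for the molecules centered in $A$. Moreover, $Q_X=\sum_m\phi_m$ and $U_X=\sum_mU_m$. As in \cite{GG}, we fix $M\ge1$ and call $X$ \emph{admissible} if no open unit ball contains more than $M$ centers.

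For $u$ with values in $\{0,1\}$ and $g\in H^{-1}(\Lambda)$ let
\begin{align}
\cS(X,u;\Lambda)&=\int_\Lambda\big(\beta(1-u)+uU_X\big)\,dx+\gamma|\nabla u|(\Lambda),\nonumber\\
E^{el}(g,u;\Lambda)&=\max_{\psi\in H_0^1(\Lambda)}\int_\Lambda\Big(g\psi-\frac{\eps(u)}2|\nabla\psi|^2\Big)dx=\min_{\div J=g}\int_\Lambda\frac{|J|^2}{2\eps(u)}\,dx.\label{eq:thomson}
\end{align}
Here $0\cdot\infty=0$, and the two optimizers are related by $J=-\eps(u)\nabla\psi$. Given an external charge $\sigma\in H^{-1}(\Omega)$, we put $\sigma_L=L^{-1}\sigma(\cdot/L)$ and
\[
E_L(X)=\inf_u\big[\cS(X,u;L\Omega)+E^{el}(Q_X+\sigma_L,u;L\Omega)\big]
\]
for admissible $X$. Otherwise $E_L(X)=+\infty$.

Let $\chi=\1_{B_1}/|B_1|$. Solving a Neumann problem in $B_R$, we find bounded vector fields $P_i$ which vanish outside $B_R$ and satisfy $\phi_i=q_i\chi-\div P_i$. Thus $Q_X=Z_X-\div P_X$, with the free charge $Z_X=\sum_mq_m\chi(\cdot-x_m)$ and the polarization $P_X=\sum_mP_m$. In terms of the displacement $D=J+P_X$, the energy $E_L(X)$ is the infimum of
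\[
\cE(X,u,D;\Lambda)=\cS(X,u;\Lambda)+\int_\Lambda\frac{|D-P_X|^2}{2\eps(u)}\,dx,\qquad\Lambda=L\Omega,
\]
over all $u$ and $D$ with $\div D=Z_X+\sigma_L$ in $L\Omega$. We call such a triple $(X,u,D)$, with $X$ admissible and centered in $L\omega$, a \emph{state}. Its \emph{profile} is the pair
\[
\big(c_X,D(L\,\cdot)\big)\in\cX=\mathcal M_+(\overline\omega)^N\times L^2(\Omega;\R^3),\qquad (c_X)_i=L^{-3}\sum_{m\text{ of species }i}\delta_{x_m/L}.
\]
The space $\cX$ carries the product of the weak-$*$ and weak topologies. On $\R^N$ we use the norm $|c|=\sum_i|c_i|$.

Finally, let $dm$ be the product of Lebesgue measure, counting measure, and the Haar probability measure of $\mathcal G$. On configurations in a bounded set $A$ we use the measure $\pi_A=\sum_{n\ge0}\frac1{n!}(dm)^{\otimes n}$, of total mass $e^{N|A|}$. The free energy of a function $h$ of such configurations is
\[
\sm{h}_A=-T\log\int e^{-h/T}\,d\pi_A\quad\text{if }T>0,\qquad\sm h_A=\inf h\quad\text{if }T=0.
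\]

\subsection{Heuristics and Scaling}

With of order $L^3$ molecules the natural energy scale is $L^3$. A net charge density of order one would cost $L^5$, so the limiting concentrations $c$ should satisfy $q\cdot c=0$. An excess of $L^2$ ions is invisible in $c$, but it creates a field of order one and an energy of order $L^3$. Aligned dipoles do the same. Hence $D$ has to be kept as a second macroscopic variable. Under (Q0) it obeys Gauss's law $\div D=\sigma$. Under (Q1) a negligible fraction of the ions can produce any value of $\div D$ in $\overline\omega$, and the constraint should disappear there. This is the behavior of a conductor.

In a dilute electrolyte, charge fluctuations are damped beyond the Debye length $\kappa^{-1}\sim|c|^{-1/2}$. Each cube of this size should contribute a free energy of order $T$, which gives a term of order $|c|^{3/2}$ per volume. The interaction of an ion with a distant cavity decays like $|x|^{-4}$, so one expects it to matter only at the order $|c|^2$. None of these considerations is used in the proofs.

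\subsection{Main Results}

For an open set $\cU\subseteq\cX$ let $h_\cU(X)$ be the infimum of $\cE(X,u,D;L\Omega)$ over the states with configuration $X$ and profile in $\cU$, where $\inf\emptyset=+\infty$. We set $F_L(\cU)=L^{-3}\sm{h_\cU}_{L\omega}$. The two cases are distinguished by the space
\[
\cH=H_0^1(\Omega)\ \text{ under (Q0)},\qquad\cH=\{\psi\in H_0^1(\Omega):\psi=0\text{ in }\omega\}=H_0^1(\Omega\setminus\overline\omega)\ \text{ under (Q1)}.
\]

\begin{theorem}\label{thm:gamma}
For every $T\ge0$ there is a convex, lower semicontinuous function $W:\R^N\times\R^3\to(-\infty,\infty]$, independent of $\Omega$, $\omega$, and $\sigma$, such that for all $(c,D)\in\cX$
\begin{equation}\label{eq:gamma}
\sup_{\cU\ni(c,D)}\liminf_{L\to\infty}F_L(\cU)=\sup_{\cU\ni(c,D)}\limsup_{L\to\infty}F_L(\cU)=F(c,D).
\end{equation}
Here
\[
F(c,D)=\int_\omega W(c,D)\,dx+\int_{\Omega\setminus\omega}\frac{|D|^2}{2\eps_1}\,dx
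\]
if $c$ has a bounded density and $\int(D\cdot\nabla\psi+\sigma\psi)=0$ for all $\psi\in\cH$, and $F(c,D)=+\infty$ otherwise.
\end{theorem}

At $T=0$, \eqref{eq:gamma} is the definition of $\Gamma$-convergence. The density $W$ is given by the cell formula \eqref{eq:W}, and it is infinite unless $q\cdot c=0$.

To describe equilibria, fix chemical potentials $\mu\in\R^N$ and put
\[
H_L=E_L-\mu\cdot n,\qquad\Phi_L(\sigma)=L^{-3}\sm{H_L}_{L\omega},\qquad p(\mu,\mathbf E)=\sup_{c,D}\big[\mu\cdot c+\mathbf E\cdot D-W(c,D)\big].
\]
For $T>0$ let $\PP_L$ be the probability measure proportional to $e^{-H_L/T}\pi_{L\omega}$. For $T=0$ let it be the Dirac mass at any configuration that minimizes $H_L$ up to an error of at most $1$. We choose measurably a phase field $u_X$ that is optimal for $E_L(X)$ up to an error of at most $1$, and we denote the corresponding potential by $\psi_X$.

\begin{theorem}\label{thm:macro}
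Let $T\ge0$ and $\mu\in\R^N$.
\begin{itemize}
\item[(i)] The limit $\Phi(\sigma)=\lim_{L\to\infty}\Phi_L(\sigma)$ exists, and
\begin{equation}\label{eq:dual}
\Phi(\sigma)=\min_{\cX}\big[F(c,D)-\mu\cdot c(\overline\omega)\big]=\max_{\psi\in\cH}\bigg[\int\sigma\psi-\int_\omega p(\mu,-\nabla\psi)\,dx-\int_{\Omega\setminus\omega}\frac{\eps_1}2|\nabla\psi|^2\,dx\bigg].
\end{equation}
\item[(ii)] If $T>0$, then $c_X$ satisfies under $\PP_L$ a large deviation principle with speed $L^3/T$ and rate function $\min_DF(c,D)-\mu\cdot c(\overline\omega)-\Phi(\sigma)$.
\item[(iii)] The maximizer $\psi_*$ in \eqref{eq:dual} is unique. Let $\Psi_X=L^{-1}\psi_X(L\,\cdot)$, $\|\tau\|_{H^{-1}(\Omega)}=1$, and $s>0$. The probability that $|\int\tau(\Psi_X-\psi_*)|\ge s$ is at most $\exp\big(-L^3(\frac{\eps_0s^2}{2T}-o(1))\big)$ if $T>0$, and it vanishes for large $L$ if $T=0$.
\end{itemize}
\end{theorem}

The macroscopic potential is therefore deterministic, even if phases coexist. Under (Q0), \eqref{eq:dual} describes a dielectric with the constitutive law $D\in\partial_{\mathbf E}p(\mu,-\nabla\psi)$. Under (Q1) it reads
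\[
\Phi(\sigma)=-|\omega|\,p(\mu,0)+\frac1{2\eps_1}\|\sigma\|^2_{H^{-1}(\Omega\setminus\overline\omega)},
\]
where the last term is the energy of $\sigma$ next to a grounded conductor $\omega$. In that case (iii) says that macroscopic averages of $\psi_X$ in $L\omega$ are $o(L)$. In Section \ref{sec:screen} we improve this by a full power of $L$.

\begin{theorem}\label{thm:screen}
Assume (Q1), and let $T\ge0$, $\mu\in\R^N$, and $\sigma\in H^{-1}(\Omega)$. There is a constant $C$ such that, for all $L\ge1$ and all $\tau\in L^\infty(\omega)$ with $\|\tau\|_\infty\le1$,
\[
\E_L\fint_{L\omega}|\psi_X|\,dx\le C\qquad\text{and}\qquad|\Phi_L(\sigma+\tau)-\Phi_L(\sigma)|\le\frac CL\|\tau\|_\infty.
\]
\end{theorem}

A diffuse cloud of $\alpha\le L^2$ test charges corresponds to $\|\tau\|_\infty\sim\alpha/L^2$. It changes the total free energy $L^3\Phi_L$ by $O(\alpha)$. Its Coulomb energy $\alpha^2/L$, which dominates in the supercritical regime $\alpha\gg L$ of \cite{GG}, is thus removed by the dissolved ions.

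Our last result concerns the free energy $f(c)=\min_DW(c,D)$ of the electrolyte. Let $e_i$ be the solvation energy of species $i$, that is, the energy of a single molecule for $\Omega=\R^3$ and $\sigma=0$. Set
\[
\kappa(c)^2=\frac1{\eps_1T}\sum_iq_i^2c_i.
\]

\begin{theorem}\label{thm:DH}
Assume (Q1) and $T>0$. Let $c\to0$ in $(0,\infty)^N$ with $q\cdot c=0$ and with bounded ratios $c_i/c_k$. Then
\[
f(c)=\sum_ic_i\big(e_i+T\log c_i-T\big)-\frac{T\kappa(c)^3}{12\pi}+o(|c|^{3/2}).
\]
\end{theorem}

\begin{remark}
We never exchange the infimum and the maximum in \eqref{eq:model}, and we do not need an optimal $u$ to exist. The choice $M=1$, $\gamma=0$, $U_i=+\infty$ in $B_1$ and $U_i=0$ elsewhere gives hard dielectric spheres that carry arbitrary bounded charge densities.
\end{remark}

\section{Preliminaries and the Free Energy Density}

\subsection{Elementary Estimates}

A unit cube contains at most $M$ centers of an admissible configuration. In particular $|P_X|+|Z_X|\le C$. Since $\cS\ge-C|X|$, Young's inequality gives, for $0<\eta\le1$,
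\begin{align}
\cE(X,u,D;\Lambda)&\ge\frac1{4\eps_1}\int_\Lambda|D|^2-C|X|,\label{eq:coerc}\\
\cE(X,u,D+D';\Lambda)&\le(1+\eta)\,\cE(X,u,D;\Lambda)+C\eta|X|+\frac C\eta\int_\Lambda|D'|^2.\label{eq:cont}
\end{align}
Treating separately the molecules within distance $\sqrt\ell$ of $\partial K_\ell$, we obtain, uniformly in admissible $X$,
\begin{equation}\label{eq:tail}
\sum_{m\in X_{K_\ell}}\int_{\R^3\setminus K_\ell}U_m^-=o(\ell^3)\qquad\text{as }\ell\to\infty.
\end{equation}
If $\psi$ is the maximizer in \eqref{eq:thomson}, expanding the quadratic form yields
\begin{equation}\label{eq:pert}
E^{el}(g+\tau,u;\Lambda)\le E^{el}(g,u;\Lambda)+\int\tau\psi+\frac1{2\eps_0}\|\tau\|^2_{H^{-1}(\Lambda)}.
\end{equation}

The infima in this paper are infima of Borel functions over Polish spaces. They are universally measurable and admit universally measurable almost minimizers \cite[Propositions 7.47 and 7.50]{BS}.

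Given finitely many disjoint unit cubes, each labeled with a species, consider the configurations that have exactly one molecule in each cube, of the prescribed species, and no other molecules. We call this set a \emph{template}. Its measure is $1$. For functions that are bounded below, $\sm\cdot_A$ is monotone, commutes with the addition of constants, satisfies $\sm0_A=-TN|A|$, and obeys the following rules.
\begin{itemize}
\item[(S1)] If $A\cap A'=\emptyset$, then $\sm h_{A\cup A'}=\big\langle X\mapsto\sm{h(X\cup\cdot)}_{A'}\big\rangle_A$.
\item[(S2)] $\sm{\min_{k\le n}h_k}_A\ge\min_{k\le n}\sm{h_k}_A-T\log n$.
\item[(S3)] $\sm{(1+\eta)h}_A\le(1+\eta)\sm h_A+\eta TN|A|$ for $\eta\ge0$.
\item[(S4)] If $h\le a$ on a template in $A$, then $\sm h_A\le a$.
\end{itemize}
Rule (S1) is Fubini's theorem, (S3) is Jensen's inequality for $e^{-N|A|}\pi_A$, and the other two are immediate.

\subsection{The Cell Problem}

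\begin{definition}
Let $\xi=(c,\bar D)\in\R^N\times\R^3$, $\delta>0$, and $K=K_\ell$. Suppose that $X$ is an admissible configuration in $K$, that its centers have distance greater than $R$ from $\partial K$, and that $|\ell^{-3}n(X)-c|<\delta$. Then we set
\[
h_{\ell,\delta}(X;\xi)=\inf\cE(X,u,\bar D+V;K).
\]
The infimum runs over all $u$ that equal $1$ near $\partial K$, and all $V\in L^2(\R^3;\R^3)$ that vanish outside $K$ and satisfy $\div V=Z_X$ in $\R^3$ and $|\fint_KV|<\delta$. For all other $X$ we set $h_{\ell,\delta}=+\infty$. Finally,
\begin{equation}\label{eq:W}
W_\delta(\xi)=\inf_{\ell\ge1}\ell^{-3}\sm{h_{\ell,\delta}(\cdot\,;\xi)}_{K_\ell},\qquad W=\sup_{\delta>0}W_\delta=\lim_{\delta\to0}W_\delta.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:W}
The function $W$ is lower semicontinuous. It satisfies $W(c,D)\ge|D|^2/(4\eps_1)-C$ and $W(0,D)\le|D|^2/(2\eps_1)$. It is infinite unless $c\ge0$, $|c|\le8M$, and $q\cdot c=0$.
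\end{lemma}

\begin{proof}
Every competitor has $|X|\le8M\ell^3$ and $q\cdot n(X)=\int\div V=0$. This gives the last claim. The lower bound follows from \eqref{eq:coerc} and Jensen's inequality, and the upper bound from the empty configuration. If $|c'-c|<\delta/2$, then \eqref{eq:cont} and (S3) give
\[
W_\delta(c,D)\le(1+\eta)W_{\delta/2}(c',D')+C\eta+C\eta^{-1}|D-D'|^2.
\]
We bound $W_{\delta/2}$ by $W$ and let $(c',D')\to(c,D)$, then $\eta\to0$, and then $\delta\to0$.
\end{proof}

\subsection{Realizing a Charge by Ions}

Let $K=K_\ell$, and write $v_A$ for the mean of a function $v$ over $A$. For $g\in L^2(K)$ set
\[
\|g\|_*=\sup\Big\{\int_Kg\,(v-v_K):\|\nabla v\|_{L^2(K)}\le1\Big\}.
\]
If $\int g=0$, the Neumann problem in $K$ provides a field $V$, vanishing outside $K$, with $\div V=g$ in $\R^3$ and $\|V\|_2=\|g\|_*$. We divide $K$ into \emph{grid cubes} $\square$ of side $w=\ell/\lfloor\ell^{1/4}\rfloor\sim\ell^{3/4}$.

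\begin{lemma}\label{lem:ions}
Assume (Q1) and let $\ell$ be large. Let $g$ be constant on each grid cube, with $\int g\in\Z$ and $w^2\|g\|_2^2\le\ell^3$. Then there is a template $\cY$ such that every $Y\in\cY$ is admissible and
\[
|Y|\le C\ell^{9/4},\qquad\int Z_Y=\int g,\qquad\|Z_Y-g\|_*^2\le C\big(w^2\|g\|_2^2+\ell^{9/4}\big).
\]
Each center lies in a grid cube on which $g\ne0$, at distance greater than $R$ from its boundary.
\end{lemma}

\begin{proof}
Round the numbers $\int_\square g$ up or down to integers $k_\square$ with the same sum. Then
\[
\sum k_\square^2\le2w^3\|g\|_2^2+2(\ell/w)^3\le Cw^5,\qquad\sum|k_\square|\le C(\ell/w)^{3/2}w^{5/2}\le C\ell^{9/4}.
\]
By (Q1) there are two fixed templates, of total charge $+1$ and $-1$, whose cubes have mutual distance at least $2$. If $k=|k_\square|\ge1$, we divide $\square$ into $\lceil k^{1/3}\rceil^3$ equal subcubes. Their side is at least $w^{1/6}/C$, hence large. We put a copy of the template with the sign of $k_\square$ at the centers of $k$ of them, say $\square_1,\dots,\square_k$.

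By the Sobolev--Poincar\'e inequality, $|\int_{\square_a}Z_Y(v-v_{\square_a})|\le C\|\nabla v\|_{L^2(\square_a)}$. Moreover, $\sum_a|v_{\square_a}-v_\square|\le8kw^{-3}\int_\square|v-v_\square|$. Therefore
\[
\Big|\int_\square Z_Y(v-v_\square)\Big|\le C\big(k^{1/2}+kw^{-1/2}\big)\|\nabla v\|_{L^2(\square)}.
\]
If $v_K=0$, then
\[
\int(Z_Y-g)v=\sum_\square\int_\square Z_Y(v-v_\square)+\sum_\square\Big(k_\square-\int_\square g\Big)v_\square.
\]
The last sum is at most $w^{-3}\|v\|_1\le C\ell^{1/4}\|\nabla v\|_2$. The Cauchy--Schwarz inequality, applied to the first sum, completes the proof.
\end{proof}

\subsection{Closing a Cell}

The next lemma compares an arbitrary cube inside the solution with the cell problem.

\begin{lemma}\label{lem:close}
Let $\xi=(c,\bar D)$ and $\delta,A>0$. There are $\ell_0$ and a weak neighborhood $\cV$ of $0$ in $L^2(K_1;\R^3)$ with the following property. For $\ell\ge\ell_0$ and $K=K_\ell$ there is a function $\underline h$ with $\sm{\underline h}_K\ge\ell^3(W_\delta(\xi)-\delta)$ such that
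\begin{equation}\label{eq:close}
\cS(X_K,u;K)+\int_K\frac{|\bar D+V-P_X|^2}{2\eps(u)}\ge\underline h(X_K)
\end{equation}
for all admissible $X$ in $\R^3$, all $u$, and all $V$ which satisfy
\[
\div V=Z_X\text{ in }K,\qquad\fint_K|V|^2\le A,\qquad\Big|\fint_KV\Big|<\frac\delta2,\qquad|\ell^{-3}n(X_K)-c|<\frac\delta2,
\]
and, in the case (Q0) only, $V(\ell\,\cdot)\in\cV$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small and $\ell$ large depending on $\eta$. Constants may depend on $A$ and $\bar D$, but not on $\eta$. We first construct
\begin{itemize}
\item an integer $t\in[(1-2\eta)\ell,(1-\eta)\ell]$,
\item a Lipschitz function $0\le\zeta\le1$, compactly supported in $K$ and equal to $1$ on $K_t$,
\item a template $\cY$ in $K$ with $o(\ell^3)$ molecules, at distance greater than $R$ from $\partial K$, $K_{t+2R}$, and $\{\zeta>0\}$,
\end{itemize}
such that for every $Y\in\cY$ there is a field $V'$, vanishing outside $K$, with
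\begin{equation}\label{eq:Vprime}
\div(\zeta V+V')=Z_{X'}\text{ in }\R^3,\qquad\|V'\|_2^2\le\eta\ell^3,\qquad\text{where }X'=X_{K_t}\cup Y.
\end{equation}

\textbf{Step 1:} \emph{The case (Q0).} Take $t=\lfloor(1-\eta)\ell\rfloor$, the empty template, and $\zeta=\zeta_1(\cdot/\ell)$, where $\zeta_1\in C_c^\infty(K_1)$ equals $1$ on $K_{1-\eta}$. The function $\div(\zeta V)=\nabla\zeta\cdot V$ has integral zero. On the unit cube, the map $V\mapsto\|\nabla\zeta_1\cdot V\|_*$ is weakly continuous on bounded sets by Rellich's theorem. By scaling, a suitable $\cV$ therefore ensures $\|\nabla\zeta\cdot V\|_*^2\le\eta\ell^3$. This gives \eqref{eq:Vprime}.

\textbf{Step 2:} \emph{The case (Q1).} By averaging, choose $t$ such that the layer $\Sigma=K_{t+2R}\setminus K_{t-2R}$ satisfies $\int_\Sigma|V|^2\le C\ell^2/\eta$. Let $\zeta$ vanish outside $K_{t+2R}$ with $|\nabla\zeta|\le1$. The excess charge
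\[
g=\div(\zeta V)-Z_{X_{K_t}}=\nabla\zeta\cdot V+\zeta Z_X-Z_{X_{K_t}}
\]
vanishes outside $\Sigma$, has an integer integral, and satisfies $\|g\|_2^2\le C\ell^2/\eta$.

We move this charge away from the retained molecules. For each grid cube $\square$ that meets $\Sigma$, choose a grid cube $\square'$ that is disjoint from $K_{t+2R}$ and lies in the concentric cube $\square^*\subset K$ of side $5w$. Put $\tilde g=\sum_\square w^{-3}(\int_\square g)\1_{\square'}$. Since $|\square\cap\Sigma|\le Cw^2$, we have $w^2\|\tilde g\|_2^2\le Cw\|g\|_2^2$. The trace inequality on planar slices and Poincar\'e's inequality give
\[
\int_{\square\cap\Sigma}|v-v_{\square'}|^2\le Cw\int_{\square^*}|\nabla v|^2.
\]
As $\int(g-\tilde g)v=\sum_\square\int_\square g\,(v-v_{\square'})$, it follows that $\|g-\tilde g\|_*^2\le Cw\|g\|_2^2$. Now $w\|g\|_2^2=o(\ell^3)$. Lemma \ref{lem:ions}, applied to $\tilde g$, yields a template with $\int(Z_Y-g)=0$ and $\|Z_Y-g\|_*^2=o(\ell^3)$. This gives \eqref{eq:Vprime}.

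\textbf{Step 3:} \emph{Energy.} Let $u'=u$ on $K_{t+2R}$, $u'=0$ on the balls $B_R(x_m)$ with $m\in Y$, and $u'=1$ elsewhere. We have removed at most $C\eta\ell^3$ molecules, and the means of $\zeta V+V'$ and $V$ differ by at most $C\sqrt\eta$. For small $\eta$, the pair $(u',\zeta V+V')$ is thus a competitor for $h_{\ell,\delta}(X';\xi)$.

The new cavities and the cut along $\partial K_{t+2R}$ cost $o(\ell^3)$ in volume and perimeter. By (A2) and \eqref{eq:tail},
\[
\int_Ku'U_{X'}\le\int_{K_{t+2R}}uU_{X_{K_t}}\le\int_KuU_{X_K}+C\eta\ell^3.
\]
For the field we write
\[
\bar D+\zeta V+V'-P_{X'}=\zeta(\bar D+V-P_X)+V'+\big[(1-\zeta)\bar D+\zeta P_X-P_{X'}\big].
\]
The bracket is bounded and vanishes on $K_{t-2R}$. Also $\eps(u')\ge\eps(u)$ on $\{\zeta>0\}$. Hence, for every $Y\in\cY$, the value $h_{\ell,\delta}(X';\xi)$ exceeds the left side of \eqref{eq:close} by at most $C\sqrt\eta\,\ell^3\le\delta\ell^3/2$.

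\textbf{Step 4:} \emph{Entropy.} By (S4), inequality \eqref{eq:close} holds with
\[
\underline h(X)=\min_t\big\langle h_{\ell,\delta}(X_{K_t}\cup\cdot\,;\xi)\big\rangle_{K\setminus K_t}-\frac\delta2\ell^3,
\]
where $t$ runs over the integers in $[(1-2\eta)\ell,(1-\eta)\ell]$. By (S1) and (S2),
\[
\sm{\underline h}_K\ge\sm{h_{\ell,\delta}}_K-6TN\eta\ell^3-T\log\ell-\frac\delta2\ell^3.
\]
For small $\eta$ and large $\ell$ this is at least $\ell^3(W_\delta(\xi)-\delta)$.
\end{proof}

\section{The Dense Regime}

\subsection{Proof of Theorem \ref{thm:gamma}}

We write $\xi=(c,D)$ and $F^{out}=\int_{\Omega\setminus\omega}|D|^2/(2\eps_1)$. Constants may depend on $\xi$, but not on the small parameter $\eta$.

\begin{proof}[Proof of the $\Gamma$-$\limsup$]
Let $F(\xi)<\infty$, and let $\cU$ be an open neighborhood of $\xi$.

\textbf{Step 1:} \emph{The macroscopic charge.} Assume (Q1). The distribution $\div D-\sigma$ annihilates $\cH$. By the Hahn--Banach theorem it lies in the $H^{-1}(\Omega)$-closure of $C_c^\infty(\omega)$. Given a function in $C_c^\infty(\omega)$, concentrate its integral over each cube of a fine grid on the concentric cube of a fixed small volume fraction. As the grid is refined, the result converges to the given function weakly in $L^2(\omega)$, and hence strongly in $H^{-1}(\Omega)$. We thus find finitely many disjoint closed cubes $\square_a\subset\omega$ of arbitrarily small total volume, numbers $\lambda_a$, and a field $D^\sharp$ such that
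\[
\div(D+D^\sharp)=\sigma+\sum_a\lambda_a\1_{\square_a},\qquad\|D^\sharp\|_2\le\eta.
\]
In $L\square_a$ we apply Lemma \ref{lem:ions} to a constant $\lambda_a/L+O(L^{-3})$ whose integral is an integer. The rounding error tends to zero in $L^{6/5}$, hence in $H^{-1}$. We obtain a template $\cY$ with $o(L^3)$ molecules and, for each $Y\in\cY$, a field $V'$ with
\[
\div V'=Z_Y-L^{-1}\sum_a\lambda_a\1_{L\square_a}\text{ in }L\Omega,\qquad\|V'\|_2^2=o(L^3).
\]
Under (Q0) we take no cubes $\square_a$, the empty template, and $D^\sharp=V'=0$.

\textbf{Step 2:} \emph{Cells.} By the theorems of Lebesgue and Vitali there are finitely many disjoint closed cubes $K^k\subset\omega\setminus\bigcup_a\square_a$ and values $\xi_k=(c^k,D^k)$ such that
\[
\sum_k\int_{K^k}\big(|\xi-\xi_k|^2+|W(\xi)-W(\xi_k)|\big)\le\eta^2,\qquad\int_{\omega\setminus\bigcup_kK^k}\big(1+|D|^2+|W(\xi)|\big)\le\eta.
\]
Choose $\ell_k$ with $\sm{h_{\ell_k,\eta}(\cdot\,;\xi_k)}\le\ell_k^3(W(\xi_k)+\eta)$. Up to a volume $O(L^2)$, we fill $LK^k$ with disjoint translates $K$ of $K_{\ell_k}$, which we call cells. Let $h_K$ be the corresponding translate of $h_{\ell_k,\eta}(\cdot\,;\xi_k)$.

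\textbf{Step 3:} \emph{Gluing.} Let $X=Y\cup\bigcup_KX_K$ with $Y\in\cY$ and $h_K(X_K)<\infty$ for all cells. Choose competitors $(u_K,V_K)$ which are optimal up to $\eta|K|$. Put $u=u_K$ in the cells, $u=0$ on the balls $B_R(x_m)$ with $m\in Y$, and $u=1$ elsewhere. With $V=\sum_KV_K$ and
\[
D_L=(D+D^\sharp)(\cdot/L)+V+V',
\]
the triple $(X,u,D_L)$ is a state. Let $\hat D$ equal $D^k+V_K$ in the cells of $LK^k$, and $D(\cdot/L)$ elsewhere. For large $L$ we have $\|D_L-\hat D\|_2^2\le C\eta^2L^3$. The potential $U_m$ of a molecule in a cell is nonpositive outside that cell, and $uU_Y\le0$. Hence \eqref{eq:cont} gives
\[
\cE(X,u,D_L;L\Omega)\le\overline h(X):=(1+\eta)\sum_Kh_K(X_K)+L^3(F^{out}+C\eta).
\]
Set $\overline h=+\infty$ for all other $X$. By (S1), (S3), and (S4), $\limsup_LL^{-3}\sm{\overline h}_{L\omega}\le F(\xi)+C\eta$.

\textbf{Step 4:} \emph{The profile.} Fix $A>F(\xi)+TN|\omega|$ and suppose $\overline h(X)\le AL^3$. By \eqref{eq:coerc}, $V(L\,\cdot)$ is bounded in $L^2$ in terms of $A$. Its mean over each rescaled cell is smaller than $\eta$. Replacing a test field $v\in L^2$ by its cell averages, we obtain
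\[
\Big|\int v\cdot\big(D_L(L\,\cdot)-D\big)\Big|\le C_v\eta+o(1),
\]
uniformly in $X$. In the same way, $|\int g\cdot d(c_X-c)|\le C_g\eta+o(1)$ for continuous $g$. So the profile lies in $\cU$ if $\eta$ is small and $L$ is large. This shows that $\min\{h_\cU,AL^3\}\le\overline h$. By (S2),
\[
\min\Big\{\limsup_{L\to\infty}F_L(\cU),\,A-TN|\omega|\Big\}\le F(\xi)+C\eta.
\]
Letting $\eta\to0$ gives $\limsup_LF_L(\cU)\le F(\xi)$.
\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\liminf$]
Given a real number $a<F(\xi)$, we look for a neighborhood $\cU$ of $\xi$ with $\liminf_LF_L(\cU)\ge a$.

Admissible configurations satisfy $\sum_i\int g\,d(c_X)_i\le M\int g\,dx+o(1)$ for $0\le g\in C_c(\R^3)$. For large $L$, profiles also satisfy the constraint $\int(D\cdot\nabla\psi+\sigma\psi)=0$ for any fixed $\psi$ in $C_c^\infty(\Omega)$ under (Q0), or in $C_c^\infty(\Omega\setminus\overline\omega)$ under (Q1). If $\xi$ violates $\sum_ic_i\le M\,dx$ or the constraint, then $F_L(\cU)=\infty$ for a suitable $\cU$ and large $L$. We may therefore assume that both hold.

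\textbf{Step 1:} \emph{Cubes.} Truncate $W$ from above to a bounded function $\tilde W\le W$ with $\int_\omega\tilde W(\xi)+F^{out}>a$. Fix $D^\sigma\in L^2$ with $\div D^\sigma=\sigma$, choosing $D^\sigma=D$ under (Q0). For each $x$ there is $\delta_x\in(0,\eta)$ with $W_{\delta_x}(\xi(x))\ge\tilde W(\xi(x))-\eta$. The theorems of Lebesgue and Vitali give finitely many open cubes $K^k\Subset\omega$, with disjoint closures and centers $x_k$, that cover $\omega$ up to a volume $\eta$ and satisfy
\[
\fint_{K^k}\big(|c-c^k|^2+|D-D^k|^2+|D^\sigma-D^\sigma(x_k)|^2\big)\le\frac{\delta_k^2}{100},\qquad\fint_{K^k}|\tilde W(\xi)-\tilde W(\xi_k)|\le\eta.
\]
Here $\xi_k=(c^k,D^k)=\xi(x_k)$ and $\delta_k=\delta_{x_k}$.

\textbf{Step 2:} \emph{The neighborhood.} For $(c',D')\in\cX$ put $V^k=D'-D^k-(D^\sigma-D^\sigma(x_k))$ on $K^k$. Fix $A>|a|+TN|\omega|$. If $(c',D')$ is the profile of a state of energy at most $AL^3$, then $\|D'\|_2\le C$ by \eqref{eq:coerc}. Consequently $\fint_{K^k}|V^k|^2\le A_k$ for some $A_k$ independent of $L$. Moreover, $V^k(\cdot/L)$ has divergence $Z_X$ in $LK^k$. Let $\cV_k$ and $\underline h_k$ be given by Lemma \ref{lem:close} for $\xi_k,\delta_k,A_k$ and the cube $LK^k$.

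Choose $\Omega'\Subset\Omega\setminus\overline\omega$, possibly empty, with $\int_{\Omega'}|D|^2/(2\eps_1)>F^{out}-\eta$. Consider the conditions
\[
\Big|\frac{c'(K^k)}{|K^k|}-c^k\Big|<\frac{\delta_k}2,\qquad\Big|\fint_{K^k}V^k\Big|<\frac{\delta_k}2,\qquad\int_{\Omega'}\frac{|D'|^2}{2\eps_1}>F^{out}-\eta.
\]
Under (Q0), where $V^k=D'-D$, we also require that $V^k$, rescaled to the unit cube, belongs to $\cV_k$. Since $c(\partial K^k)=0$ and the norm is weakly lower semicontinuous, all these conditions hold on an open neighborhood $\cU$ of $\xi$.

\textbf{Step 3:} \emph{Localization.} Take a state of energy at most $AL^3$ with profile in $\cU$, and let $L$ be large. At most $C\eta L^3$ molecules lie outside the cubes $LK^k$. Together with \eqref{eq:tail} this gives
\[
\cS(X,u;L\Omega)\ge\sum_k\cS(X_{LK^k},u;LK^k)-C\eta L^3.
\]
Replacing $D'$ by $D^k+V^k$ in the cubes changes the field energy by at most $C\eta L^3$, and $P_X$ vanishes on $L\Omega'$. Lemma \ref{lem:close} now implies
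\[
h_\cU(X)\ge\min\Big\{AL^3,\ \sum_k\underline h_k(X_{LK^k})+L^3(F^{out}-C\eta)\Big\}.
\]
By (S1) and (S2),
\[
\liminf_{L\to\infty}F_L(\cU)\ge\min\Big\{A-TN|\omega|,\ \int_\omega\tilde W(\xi)+F^{out}-C\eta\Big\},
\]
which is at least $a$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of convexity]
By \eqref{eq:gamma}, $F$ is lower semicontinuous on $\cX$. Take $\Omega=\omega=K_1$ and $\sigma=0$. Given two values $(c^0,D^0)$ and $(c^1,D^1)$ at which $W$ is finite, consider finer and finer laminates of them, with fixed volume fractions and with a normal orthogonal to $D^1-D^0$. Their fields are divergence free, and they converge weakly to the corresponding convex combination. Hence $W$ is convex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:macro}}

Write $F^\mu(c,D)=F(c,D)-\mu\cdot c(\overline\omega)$. For a set $\mathcal B$ of configurations, let $\Phi_L[\mathcal B]$ be defined like $\Phi_L$, with $H_L$ replaced by $+\infty$ outside $\mathcal B$. For $T>0$ we have $\PP_L(\mathcal B)=\exp(-L^3(\Phi_L[\mathcal B]-\Phi_L)/T)$.

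Note that $E_L\le h_\cU$ and that $\mu\cdot n(X)=L^3\mu\cdot c_X(\overline\omega)$. If $\mathcal O\subseteq\mathcal M_+(\overline\omega)^N$ is open, Theorem \ref{thm:gamma} therefore gives
\[
\limsup_L\Phi_L[c_X\in\mathcal O]\le\inf\{F^\mu(c,D):c\in\mathcal O\}.
\]
Now let $\mathcal C$ be closed and $a<\inf\{F^\mu(c,D):c\in\mathcal C\}$. By \eqref{eq:coerc}, the profiles of states with $c_X\in\mathcal C$ and energy at most $AL^3$ lie in a compact subset of $\mathcal C\times L^2$. Cover it by finitely many open sets $\cU$ with $\liminf_LF_L(\cU)-\sup_\cU\mu\cdot c(\overline\omega)>a$. For large $A$, (S2) gives $\liminf_L\Phi_L[c_X\in\mathcal C]\ge a$. Since $F^\mu$ has compact sublevel sets, we have proved (ii) and the first equality in \eqref{eq:dual}.

By Lemma \ref{lem:W}, the function $g(D)=\min_c[W(c,D)-\mu\cdot c]$ has quadratic growth from above and below. It is convex, and its conjugate is $p(\mu,\cdot)$. Selecting a minimizing $c$ measurably, we see that $\Phi(\sigma)$ is the minimum of the continuous convex functional
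\[
\mathcal J(D)=\int_\omega g(D)+\int_{\Omega\setminus\omega}\frac{|D|^2}{2\eps_1}
\]
under the constraint in Theorem \ref{thm:gamma}. The space $\nabla\cH$ is closed in $L^2$, so Fenchel duality gives $\Phi(\sigma)=\max_{\psi\in\cH}[\int\sigma\psi-\mathcal J^*(-\nabla\psi)]$. This is the second equality in \eqref{eq:dual}.

For (iii), let $\psi_*$ be any maximizer, $\mathcal B=\{\int\tau(\Psi_X-\psi_*)\le-s\}$, and $\sigma'=\sigma+\eps_0s\tau$. By \eqref{eq:pert}, replacing $\sigma$ by $\sigma'$ raises $H_L$ on $\mathcal B$ by at most $1+L^3(\eps_0s\int\tau\psi_*-\eps_0s^2/2)$. On the other hand, \eqref{eq:dual} gives $\Phi(\sigma')\ge\Phi(\sigma)+\eps_0s\int\tau\psi_*$. Hence
\[
\liminf_L\Phi_L[\mathcal B]\ge\Phi(\sigma)+\frac{\eps_0s^2}2.
\]
Together with the same bound for $-\tau$, this proves the concentration estimate. Since $\Psi_X$ cannot concentrate at two different functions, the maximizer is unique. \qed

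\section{Perfect Screening}\label{sec:screen}

We prove Theorem \ref{thm:screen} by comparing $X$ with configurations that differ from it near one point. Write $H=H_L$, extend $\psi=\psi_X$ by zero, and put $\bar\psi=\chi*\psi$. The constants below depend on $\sigma$ only through an upper bound for $\|\sigma\|_{H^{-1}}$.

\textbf{Step 1:} \emph{Local errors.} We have $H(\emptyset)\le CL^3$. For $T>0$, Jensen's inequality gives $\E_LH\le T\log\E_Le^{H/T}\le H(\emptyset)+TN|L\omega|$. Thus $\E_LH\le CL^3$ for every $T\ge0$. Since $H\ge\frac{\eps_0}2\|\nabla\psi\|_2^2-CL^3$, it follows that $\E_L\|\nabla\psi\|_2^2\le CL^3$. The function
\[
b(y)=1+\int_{B_{R+2}(y)}\Big(|\nabla\psi|^2+\sum_{m\in X}U_m^-\Big)dx
\]
therefore satisfies
\begin{equation}\label{eq:b}
\E_L\Big[\sum_{m\in X}b(x_m)+\int_{L\omega}b\,dy\Big]\le CL^3.
\end{equation}

\textbf{Step 2:} \emph{Removal and insertion.} For a molecule $m$ centered in $L\omega$, let $X^m$ be obtained from $X$ by deleting all molecules centered in $B_2(x_m)$ and adding $m$. This configuration is admissible. We claim that
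\begin{equation}\label{eq:moves}
\E_L\sum_{m\in X}\big(H(X)-H(X\setminus m)\big)_++\E_L\int\big(H(X)-H(X^m)\big)_+\,dm\le CL^3.
\end{equation}
For $T=0$ all positive parts are at most $1$. For $T>0$ we use the identity $\int\sum_{m\in X}g(m,X\setminus m)\,d\pi=\iint g(m,X)\,dm\,d\pi$, as in the Georgii--Nguyen--Zessin equations. It gives
\[
\E_L\sum_{m\in X}e^{(H(X)-H(X\setminus m))/T}\le N|L\omega|,\qquad\E_L\int e^{(H(X)-H(X^m))/T}\,dm\le e^{N|B_2|}\,\E_L|X|.
\]
In the second bound the deleted molecules have been integrated out first. The inequality $t_+\le Te^{t/T}$ proves \eqref{eq:moves}.

\textbf{Step 3:} \emph{Near the ions.} Remove a molecule $m$ and keep $u_X$. By \eqref{eq:pert},
\[
\int\phi_m\psi\le C+H(X)-H(X\setminus m).
\]
So \eqref{eq:moves} controls the positive parts of the numbers $\int\phi_m\psi$. The equation for $\psi$ gives
\[
\sum_m\int\phi_m\psi=\int\eps(u_X)|\nabla\psi|^2-\int\sigma_L\psi\ge-CL^3,
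\]
which then controls their negative parts. Hence $\E_L\sum_m|\int\phi_m\psi|\le CL^3$. Furthermore, $\int\phi_m\psi=q_m\bar\psi(x_m)+\int P_m\cdot\nabla\psi$. If $q_m\ne0$ and $|y-x_m|<2$, it follows that
\[
|\bar\psi(y)|\le\Big|\int\phi_m\psi\Big|+Cb(x_m).
\]
With $A_X=\bigcup_{q_m\ne0}B_2(x_m)$ and \eqref{eq:b}, we conclude that $\E_L\int_{A_X}|\bar\psi|\le CL^3$.

\textbf{Step 4:} \emph{Away from the ions.} Let $m$ be centered at $y\in L\omega\setminus A_X$. In forming $X^m$ we delete a bounded number of molecules, all of them neutral. Thus $g=Q_{X^m}-Q_X$ satisfies $\int g\psi\le q_m\bar\psi(y)+Cb(y)$, and $g=\div J'$ with $\|J'\|_2\le C$. We set $u_X$ to zero on $B_R(y)$ and use the flux $-\eps(u_X)\nabla\psi+J'$ in \eqref{eq:thomson}. The new cavity costs at most $Cb(y)$, including its effect on the field energy. The cross term is $-\int\nabla\psi\cdot J'=\int g\psi$. Hence
\[
-q_m\bar\psi(y)\le H(X)-H(X^m)+Cb(y).
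\]
We use this for one positive and one negative species. By \eqref{eq:b} and \eqref{eq:moves}, $\E_L\int_{L\omega\setminus A_X}|\bar\psi|\le CL^3$. Since $\|\psi-\bar\psi\|_2\le\|\nabla\psi\|_2$, the first assertion follows.

\textbf{Step 5:} \emph{Test charges.} The errors in the choices of $u_X$ and, at $T=0$, of $X$ may be taken arbitrarily small. Then \eqref{eq:pert}, Jensen's inequality, and the first assertion yield
\[
\Phi_L(\sigma+\tau)-\Phi_L(\sigma)\le\frac CL\|\tau\|_\infty+\frac1{2\eps_0}\|\tau\|_{H^{-1}}^2.
\]
We pass from $\sigma$ to $\sigma+\tau$ in $n$ equal steps and let $n\to\infty$, which removes the quadratic term. The reverse path gives the opposite inequality. \qed

\section{The Dilute Regime}

In this section we assume (Q1) and $T>0$, and we take $\Omega=\R^3$, $\omega=K_1$, and $\sigma=0$. Let $z_i=e^{(\mu_i-e_i)/T}$. We suppose that $q\cdot z=0$ and that $z\to0$ with bounded ratios. We write $\kappa=\kappa(z)$, so that $|z|\le C\kappa^2$. Molecules are now indexed by $j,k$.

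Let $I(X)=E_L(X)-e\cdot n(X)$ be the interaction energy, and let $\E$ refer to the Poisson process in $K_L$ with intensity $z\,dm$. By Theorem \ref{thm:macro},
\begin{equation}\label{eq:excess}
\frac{p(\mu,0)}T-|z|=\lim_{L\to\infty}L^{-3}\log\E\,e^{-I/T}.
\end{equation}
We will show that this equals $\kappa^3/(12\pi)+o(\kappa^3)$. Let $G(x)=1/(4\pi|x|)$ and $\varphi(t)=t-\log(1+t)$. Differentiation in $\lambda$ shows that
\begin{equation}\label{eq:integral}
\int_{\R^3}\varphi\Big(\frac\lambda{|k|^2}\Big)\frac{dk}{(2\pi)^3}=\frac{\lambda^{3/2}}{6\pi}.
\end{equation}

\subsection{Dressed Charges}

A \emph{cavity} for molecule $j$ is a phase field $u_j$ that equals $1$ outside $B_R(x_j)$. For a single molecule, intersecting $\{u=0\}$ with this convex ball increases no term of the energy. Hence $e_i$ is an infimum over cavities.

Given a cavity, let $\psi_j\in H_0^1(\R^3)$ solve $-\div(\eps(u_j)\nabla\psi_j)=\phi_j$, and define
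\[
\Pi_j=(\eps_1-\eps(u_j))\nabla\psi_j,\qquad\rho_j=-\eps_1\Delta\psi_j=\phi_j-\div\Pi_j,\qquad v_{jk}=\eps_1\int\nabla\psi_j\cdot\nabla\psi_k.
\]
The dressed charge $\rho_j$ is supported in $\overline{B_R(x_j)}$, and $\|\nabla\psi_j\|_2\le C$. Therefore, uniformly in the cavities and for smooth $g$,
\begin{equation}\label{eq:dress}
\Big|\int\rho_jg-q_jg(x_j)\Big|\le C\sup_{B_R(x_j)}|\nabla g|,\qquad\Big|v_{jk}-\frac{q_jq_k}{\eps_1}G(x_j-x_k)\Big|\le\frac C{|x_j-x_k|+|x_j-x_k|^2}.
\end{equation}
For $|x_j-x_k|\ge4R$, the second bound follows by applying the first to both variables of $G$. For shorter distances it follows from $|v_{jk}|\le C$.

\begin{lemma}\label{lem:Ilow}
Let $d=\kappa^{-1/4}$. Call a molecule crowded if another center lies within distance $2d$, and let $n_{cr}$ be the number of crowded molecules. For small $\kappa$,
\[
I(X)\ge\inf\sum_{j<k}v_{jk}-Cn_{cr}-\kappa^2|X|,
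\]
where the infimum runs over all choices of cavities.
\end{lemma}

\begin{proof}
Let $u$ have finite energy and put $\mathcal C=\{u=0\}$. For crowded $j$ take $u_j=1$, and note that $\int uU_j\ge-C$. For the other molecules take $u_j=1-\1_{\mathcal C\cap B_R}$, with all balls centered at $x_j$. Then $uU_j\ge u_jU_j$ by (A2).

Let $a(s)=|\mathcal C\cap B_s\setminus B_R|$. If $\gamma a'>\beta a+\kappa^2$ held almost everywhere in $(R,d)$, we would have $\gamma>0$ and $\beta a(d)+\kappa^2\ge\kappa^2e^{\beta(d-R)/\gamma}$. For small $\kappa$ this contradicts $a(d)\le Cd^3$. For almost every $s>R$ we also have $\Per(\mathcal C;B_s)+a'(s)=\Per(\mathcal C\cap B_s)\ge\Per(\mathcal C\cap B_R)$. Hence
\[
\beta|\mathcal C\cap B_d|+\gamma\Per(\mathcal C;B_d)\ge\beta|\mathcal C\cap B_R|+\gamma\Per(\mathcal C\cap B_R)-\kappa^2.
\]
The balls $B_d$ around uncrowded molecules are disjoint, so these bounds can be added.

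For the electrical energy we use $\eps_1-\eps(u)\ge\sum_j(\eps_1-\eps(u_j))$ and the test function $\psi=\sum_j\psi_j$. Since $|\nabla\psi|^2\ge2\nabla\psi\cdot\nabla\psi_j-|\nabla\psi_j|^2$,
\begin{align*}
E^{el}(Q_X,u;\R^3)&\ge\sum_j\int\Big(\phi_j\psi+\Pi_j\cdot\nabla\psi-\frac12\Pi_j\cdot\nabla\psi_j\Big)-\frac{\eps_1}2\int|\nabla\psi|^2\\
&=\frac{\eps_1}2\int|\nabla\psi|^2-\frac12\sum_j\int\Pi_j\cdot\nabla\psi_j=\sum_jE^{el}(\phi_j,u_j;\R^3)+\sum_{j<k}v_{jk}.
\end{align*}
The one-body terms of an uncrowded molecule of species $i$ add up to at least $e_i-\kappa^2$, and those of a crowded one to at least $-C$.
\end{proof}

\begin{lemma}\label{lem:Iup}
For each species fix a cavity that is optimal up to $\kappa^2$, and let $u_j$ be its rotated and translated copies. With $J_j=-\eps(u_j)\nabla\psi_j$, every admissible $X$ satisfies
\[
I(X)\le\sum_{j<k}v_{jk}+C\sum_j\int_{B_R(x_j)}\Big|\sum_{k\ne j}J_k\Big|^2+\kappa^2|X|+\sum_{j\ne k}\Big(C\1_{\{|x_j-x_k|<2R\}}+\int_{B_R(x_k)}U_j^-\Big).
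\]
\end{lemma}

\begin{proof}
Take $u=\min_ju_j$. Volume and perimeter are subadditive, and $uU_j\le u_jU_j+\sum_{k\ne j}\1_{B_R(x_k)}U_j^-$. Put $\alpha_j=1/\eps(u_j)-1/\eps_1\ge0$, so that $1/\eps(u)\le1/\eps_1+\sum_j\alpha_j$. The flux $\sum_jJ_j$ in \eqref{eq:thomson} gives
\[
E^{el}(Q_X,u;\R^3)\le\sum_j\int\frac{|J_j|^2}{2\eps(u_j)}+\sum_{j<k}\int\Big(\frac1{\eps_1}+\alpha_j+\alpha_k\Big)J_j\cdot J_k+\frac12\sum_j\int\alpha_j\Big|\sum_{k\ne j}J_k\Big|^2.
\]
The integral in the middle equals $v_{jk}-\eps_1\int\alpha_j\alpha_kJ_j\cdot J_k$. The correction is bounded and vanishes if $|x_j-x_k|\ge2R$.
\end{proof}

\subsection{Poisson Estimates}

For a symmetric kernel $r$ and a Poisson process of finite intensity $\nu$, Mecke's formula gives
\begin{equation}\label{eq:second}
\E\Big(\sum_{j\ne k}r(m_j,m_k)\Big)^2=\Big(\iint r\,d\nu\,d\nu\Big)^2+4\int\Big(\int r\,d\nu\Big)^2d\nu+2\iint r^2\,d\nu\,d\nu.
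\end{equation}
Next, suppose that random variables $Y_y$ depend only on the molecules in $B_s(y)$. They are independent along each translate of $2s\Z^3$. Averaging over the translates with H\"older's inequality, we obtain
\begin{equation}\label{eq:lattice}
\log\E\exp\Big((2s)^{-3}\int Y_y\,dy\Big)\le(2s)^{-3}\int\log\E\,e^{Y_y}\,dy.
\end{equation}

Fix $b>0$ and consider the Poisson process in the box $K_{b/\kappa}$. For $g\in L^2(K_b)$ and a symmetric kernel $\mathsf k\in L^2(K_b\times K_b)$ put
\[
\xi(g)=\sqrt{\frac\kappa{\eps_1T}}\sum_jq_j\,g(\kappa x_j),\qquad\Xi(\mathsf k)=\frac\kappa{\eps_1T}\sum_{j\ne k}q_jq_k\,\mathsf k(\kappa x_j,\kappa x_k).
\]
Since $q\cdot z=0$, both have mean zero, $\E\,\xi(g)^2=\|g\|_2^2$, and $\E\,\Xi(\mathsf k)^2=2\|\mathsf k\|_2^2$. The following limit theorem is classical, see \cite{DM}.

\begin{lemma}\label{lem:clt}
Let $(\lambda_a,g_a)$ be the eigenvalues and orthonormal eigenfunctions of $\mathsf k$. As $\kappa\to0$, the finite-dimensional distributions of $\xi$ converge to those of a white noise $\xi_\infty$ on $K_b$. Jointly with them, $\Xi(\mathsf k)$ converges in law to $\sum_a\lambda_a(\xi_\infty(g_a)^2-1)$.
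\end{lemma}

\begin{proof}
The logarithm of $\E\,e^{\mathrm i\xi(g)}$ is $\kappa^{-3}\sum_iz_i\int(e^{\mathrm i\sqrt{\kappa/(\eps_1T)}\,q_ig}-1)$. The linear terms cancel, so this tends to $-\|g\|_2^2/2$. By the law of large numbers, $\xi(g)^2-\Xi(g\otimes g)\to\|g\|_2^2$ in probability. This settles kernels of finite rank, and the identity $\E\,\Xi(\mathsf k)^2=2\|\mathsf k\|_2^2$ gives the general case.
\end{proof}

\subsection{The Upper Bound for the Pressure}

\begin{proposition}\label{prop:up}
We have $\limsup_{z\to0}\kappa^{-3}(p(\mu,0)/T-|z|)\le1/(12\pi)$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Separation of scales.} We use a smooth version of the Fefferman--de la Llave decomposition \cite{FL}. Let $\theta\in C_c^\infty(B_1)$ be radial and $\theta_{s,y}=\theta((\cdot-y)/s)$. Taking Fourier transforms shows that, after normalizing $\theta$,
\[
G(x-x')=\int_0^\infty\!\!\int\theta_{s,y}(x)\theta_{s,y}(x')\,\frac{dy\,ds}{s^5},\qquad\eps_1v_{jk}=\int_0^\infty\!\!\int a_ja_k\,\frac{dy\,ds}{s^5},\qquad a_j=\int\rho_j\theta_{s,y}.
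\]
For $s\le R$ and $j\ne k$, the product $a_ja_k$ vanishes unless both molecules are crowded. Thus $\sum_{j\ne k}a_ja_k\ge-\sum_{j\text{ crowded}}a_j^2$, and these scales contribute at least $-Cn_{cr}$.

For $s>R$, let $n$ be the number of centers in $B_{2s}(y)$. Only these molecules contribute. Put
\[
S=\sum_jq_j\theta_{s,y}(x_j),\qquad\Theta^0=\sum_{j\ne k}q_jq_k\theta_{s,y}(x_j)\theta_{s,y}(x_k).
\]
By \eqref{eq:dress}, $|a_j-q_j\theta_{s,y}(x_j)|\le C/s$. Expanding $(\sum a_j)^2-\sum a_j^2$ and dropping the square of the summed errors, we find
\[
\sum_{j\ne k}a_ja_k\ge\Theta:=\max\big\{\Theta^0-C_0s^{-1}(1+|S|)\,n\1_{\{n\ge2\}},\ -C_0n\big\}.
\]
The right side does not depend on the cavities. We take $C_0$ so large that $\Theta^0\ge-C_0n$. Then
\begin{equation}\label{eq:Theta}
0\le\Theta^0-\Theta\le C_0s^{-1}(1+|S|)\,n\1_{\{n\ge2\}}\le Cs^{-1}n(n-1).
\end{equation}

Fix $\eta\in(0,1)$ and $b\ge2$. Let $L$ be a multiple of $b/\kappa$ and tile $K_L$ with boxes $\square$ of side $b/\kappa$. Let $\mathcal T_\square$ be the set of $(s,y)$ with $s>\eta/\kappa$ and $B_{2s}(y)\subset\square$. For all other $(s,y)$ with $s>\eta/\kappa$ we use $\Theta\ge-C_0n$. Such a ball contains $x_j$ only if $4s\ge d_j$, where $d_j$ is the distance from $x_j$ to the boundary of its box. Lemma \ref{lem:Ilow} now gives $-I/T\le A_1+A_2+A_3+A_4$, where
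\begin{align*}
A_1&=-\frac1{2\eps_1T}\sum_\square\iint_{\mathcal T_\square}\Theta\,\frac{dy\,ds}{s^5},&A_2&=-\frac1{2\eps_1T}\int_R^{\eta/\kappa}\!\!\int\Theta\,\frac{dy\,ds}{s^5},\\
A_3&=Cn_{cr},&A_4&=C\sum_j\big(\kappa^2+\min\{\kappa/\eta,1/d_j\}\big).
\end{align*}
Let $\lambda>1$ and $1/\lambda+3/\lambda'=1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\log\E\,e^{-I/T}\le\frac1\lambda\log\E\,e^{\lambda A_1}+\frac1{\lambda'}\sum_{l=2}^4\log\E\,e^{\lambda'A_l}.
\end{equation}
In Steps 2 and 3 the constants may depend on $\lambda$, but not on $\eta$ or $b$.

\textbf{Step 2:} \emph{Crowded molecules and box boundaries.} Let $n_y$ count the centers in $B_{3d}(y)$. Then $n_{cr}\le Cd^{-3}\int n_y\1_{\{n_y\ge2\}}\,dy$. Since $\E n_y\le C\kappa^2d^3\to0$, inequality \eqref{eq:lattice} gives
\[
\log\E\,e^{\lambda'A_3}\le CL^3d^{-3}(\kappa^2d^3)^2=CL^3\kappa^{13/4}.
\]
The summands of $A_4$ are uniformly small for small $\kappa$. The formula $\log\E\,e^{\sum_jg(x_j)}=|z|\int(e^g-1)$ therefore gives
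\[
\log\E\,e^{\lambda'A_4}\le CL^3\big(\kappa^4+\kappa^3b^{-1}\log(b/\eta)\big).
\]

\textbf{Step 3:} \emph{Scales below the Debye length.} On $(R,\eta/\kappa)$ define the weight $w(s)=\min\{s,\eta/(\kappa s)\}^{1/2}\ge1$. The measure $ds/(4sw(s))$ has mass at most $1$. H\"older's inequality with respect to this measure, followed by \eqref{eq:lattice}, gives
\begin{equation}\label{eq:scales}
\log\E\,e^{\lambda'A_2}\le\int_R^{\eta/\kappa}\frac{ds}{4sw(s)}\,(4s)^{-3}\int\log\E\,e^{-\alpha\Theta}\,dy,\qquad\alpha=\frac{128\lambda'}{\eps_1T}\,\frac{w(s)}s.
\end{equation}
Let $\bar n=\E n\le C\kappa^2s^3$. In this range of $s$, the quantities $\alpha$, $\alpha\bar n$, and $\bar n/s$ are bounded. Since $\Theta\ge-C_0n$, Taylor's formula yields
\[
\E\,e^{-\alpha\Theta}\le1-\alpha\,\E\Theta+\alpha^2\,\E\big[\Theta^2e^{C_0\alpha n}\big].
\]
By neutrality $\E\Theta^0=0$, so $|\E\Theta|\le C\bar n^2/s$ by \eqref{eq:Theta}. Up to a bounded normalization, the factor $e^{C_0\alpha n}$ multiplies all intensities in the ball by the same bounded number, which preserves neutrality. Hence \eqref{eq:second} and \eqref{eq:Theta} give
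\[
\E\big[\Theta^2e^{C_0\alpha n}\big]\le C\bar n^2+Cs^{-2}(\bar n^2+\bar n^4)\le C\bar n^2.
\]
Thus $\log\E\,e^{-\alpha\Theta}\le C\kappa^4s^4w(s)^2$. The left side vanishes outside a set of points $y$ of volume $CL^3$. From \eqref{eq:scales} we obtain
\[
\log\E\,e^{\lambda'A_2}\le CL^3\kappa^4\int_R^{\eta/\kappa}w(s)\,ds\le C\eta\,L^3\kappa^3.
\]

\textbf{Step 4:} \emph{The Debye scale.} Here constants may depend on $\eta$ and $b$. The term $A_1$ is a sum of $(\kappa L/b)^3$ independent copies of the contribution $A_\square$ of one box. The set $\mathcal T_\square$ has measure $O(\kappa)$ with respect to $s^{-5}dy\,ds$. On this set, the first bound in \eqref{eq:Theta} and the Cauchy--Schwarz inequality give $\E|\Theta-\Theta^0|\le C\kappa^{-1/2}$. Therefore
\[
\E\big|A_\square+\tfrac12\Xi(\mathsf k)\big|\to0,\qquad\mathsf k(x,x')=\iint_{\{s>\eta,\ B_{2s}(y)\subset K_b\}}\theta_{s,y}(x)\theta_{s,y}(x')\,\frac{dy\,ds}{s^5}.
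\]
Moreover, $A_\square\le C\kappa|X_\square|$, and every exponential moment of $\kappa|X_\square|$ stays bounded. So $e^{\lambda A_\square}$ is uniformly integrable, and Lemma \ref{lem:clt} gives
\[
\log\E\,e^{\lambda A_\square}\to\frac12\sum_a\varphi(\lambda\lambda_a).
\]
We estimate this sum as in the Berezin--Lieb inequality. As operators, $0\le\mathsf k\le G$, so $\lambda_a\le(2\pi)^{-3}\int|k|^{-2}|\hat g_a(k)|^2dk$. The function $\varphi$ is convex and increasing on $[0,\infty)$, and $\sum_a|\hat g_a(k)|^2\le b^3$ by Bessel's inequality. Jensen's inequality and \eqref{eq:integral} give $\sum_a\varphi(\lambda\lambda_a)\le b^3\lambda^{3/2}/(6\pi)$.

Inserting these bounds in \eqref{eq:holder} and \eqref{eq:excess}, we find
\[
\limsup_{z\to0}\kappa^{-3}\Big(\frac{p(\mu,0)}T-|z|\Big)\le\frac{\lambda^{1/2}}{12\pi}+C_\lambda\big(\eta+b^{-1}\log(b/\eta)\big).
\]
Now let $b\to\infty$, then $\eta\to0$, and then $\lambda\to1$.
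\end{proof}

\subsection{The Lower Bound for the Pressure}

\begin{proposition}\label{prop:low}
We have $\liminf_{z\to0}\kappa^{-3}(p(\mu,0)/T-|z|)\ge1/(12\pi)$.
\end{proposition}

\begin{proof}
Fix $b\ge1$ and $l\in\N$, and let $(\lambda_a,g_a)$ be the eigenpairs of $G$ on $L^2(K_b)$. Unless stated otherwise, constants may depend on $b$ and $l$. The symbol $o(1)$ refers to $\kappa\to0$, uniformly in $L$.

\textbf{Step 1:} \emph{A trial measure.} Relative to the Poisson process in $K_{b/\kappa}$, consider the probability density
\[
\varrho=\frac1{\mathcal N}\,\varrho_0\,\big(1+t_\kappa\tanh\xi(1)\big),\qquad\varrho_0=\1_{\{X\text{ admissible}\}}\exp\Big(-\frac12\sum_{a\le l}\lambda_a\xi(g_a)^2\Big).
\]
We choose $t_\kappa$ so that $\E[\varrho\,\xi(1)]=0$, which says that the mean total charge vanishes exactly. The expected number of pairs at distance less than $2$ is $O(\kappa)$, so the indicator tends to $1$ in probability. By Lemma \ref{lem:clt} and the symmetry of white noise, $\E[\varrho_0\xi(1)]\to0$, while $\E[\varrho_0\xi(1)\tanh\xi(1)]$ has a positive limit. Hence $t_\kappa\to0$ and $0\le\varrho\le C$. Another application of Lemma \ref{lem:clt} and a Gaussian integration give
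\begin{equation}\label{eq:gauss}
\E\big[\varrho\,\big(\tfrac12\Xi(G)+\log\varrho\big)\big]\to-\frac12\sum_{a\le l}\varphi(\lambda_a).
\end{equation}
In these limits the variables are bounded in $L^2$, hence uniformly integrable.

Let $L$ be a multiple of $b/\kappa+2R$, and tile $K_L$ with $n_L$ cubes $\square^+$ of this side. In the concentric boxes $\square$ of side $b/\kappa$ we place independent copies of the law just defined, and we leave the corridors empty. Denote the resulting expectation by $\E'$. The configurations are admissible, and their one- and two-point densities are at most $C\kappa^2$ and $C\kappa^4$. Each empty corridor adds $|z|\,|\square^+\setminus\square|\le C_1b^2$ to the relative entropy, with $C_1$ independent of $b$ and $l$. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
-\log\E\,e^{-I/T}\le\E'I/T+n_L\big(\E[\varrho\log\varrho]+C_1b^2\big).
\end{equation}
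We bound $\E'I$ with Lemma \ref{lem:Iup}. The last two terms there have expectation at most $C\kappa^4L^3=o(1)n_L$.

\textbf{Step 2:} \emph{Pairs in one box.} Let $r=v_{jk}-q_jq_kG(x_j-x_k)/\eps_1$, and let $\nu$ be the Poisson intensity in $\square$, of mass $O(1/\kappa)$. By \eqref{eq:dress}, $\int|r|\,d\nu\le C\kappa$ and $\iint r^2\,d\nu\,d\nu\le C\kappa$. By neutrality, $\int\rho_m\,d\nu=-\div\int(P_m+\Pi_m)\,d\nu$. The last field is $O(\kappa^2)$ and vanishes outside $\square^+$. Thus
\begin{equation}\label{eq:meanfield}
\iint r\,d\nu\,d\nu=\eps_1\Big\|\int\nabla\psi_m\,d\nu\Big\|_2^2\le C\kappa.
\end{equation}
By \eqref{eq:second}, $\sum_{j\ne k}r\to0$ in $L^2$. Since $\varrho$ is bounded, the pairs in $\square$ contribute $\frac T2\E[\varrho\,\Xi(G)]+o(1)$ to $\E'\sum_{j<k}v_{jk}$.

\textbf{Step 3:} \emph{Pairs in different boxes.} The functional $g\mapsto\E[\varrho\,\xi(g)]$ is represented by a function $\gamma_\kappa$ that is bounded in $L^2(K_b)$. This function has integral zero, and it tends weakly to zero by Lemma \ref{lem:clt} and symmetry. By Rellich's theorem, $\gamma_\kappa=\div V_\kappa$ with $V_\kappa=0$ outside $K_b$ and $\|V_\kappa\|_2\to0$. Let $\bar\psi_\square=\E'\sum_{x_j\in\square}\psi_j$. Placing the origin at the center of $\square$, we have
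\[
-\eps_1\Delta\bar\psi_\square=\div V_\square,\qquad V_\square=\sqrt{\eps_1T}\,\kappa^{3/2}\,\chi*V_\kappa(\kappa\,\cdot)-\E'\sum_{x_j\in\square}(P_j+\Pi_j).
\]
The field $V_\square$ vanishes outside $\square^+$ and $\|V_\square\|_2\to0$. By independence, and because the cubes $\square^+$ are disjoint, the pairs in different boxes contribute
\begin{equation}\label{eq:between}
\frac{\eps_1}2\sum_{\square\ne\square'}\int\nabla\bar\psi_\square\cdot\nabla\bar\psi_{\square'}\le\frac{\eps_1}2\Big\|\sum_\square\nabla\bar\psi_\square\Big\|_2^2\le\frac1{2\eps_1}\sum_\square\|V_\square\|_2^2=o(1)n_L.
\end{equation}

\textbf{Step 4:} \emph{Polarization of the cavities.} Let $J_\square=\sum_{x_j\in\square}J_j$ and $J=\sum_\square J_\square$. Recall that $J_j=\Pi_j-\eps_1\nabla\psi_j$. The Poisson variance formula and \eqref{eq:meanfield} give $\E'\|J_\square\|_2^2\le C\,\E\|J_\square\|_2^2\le C/\kappa$. By independence and \eqref{eq:between},
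\[
\E'\|J\|_2^2\le\|\E'J\|_2^2+\sum_\square\E'\|J_\square\|_2^2\le Cn_L/\kappa.
\]
For $x_j\in\square$ we split $J-J_j=(J_\square-J_j)+(J-J_\square)$. For the first part we use $\varrho\le C$ and Mecke's formula. The second part is independent of the molecules in $\square$. This gives
\[
\E'\sum_j\int_{B_R(x_j)}|J-J_j|^2\le C\kappa^2\sum_\square\Big(\E\|J_\square\|_2^2+\E'\int_{\square^+}|J-J_\square|^2\Big)\le C\kappa\,n_L.
\]

\textbf{Step 5:} \emph{Conclusion.} Combining Steps 2--4 with \eqref{eq:excess}, \eqref{eq:gauss}, and \eqref{eq:gibbs}, and then letting $l\to\infty$, we obtain
\[
\liminf_{z\to0}\kappa^{-3}\Big(\frac{p(\mu,0)}T-|z|\Big)\ge\frac1{2b^3}\sum_a\varphi(\lambda_a)-\frac{C_1}b.
\]
On $L^2(K_b)$ the operator $G$ dominates the inverse Dirichlet Laplacian, whose eigenvalues are $b^2/(\pi^2|k|^2)$ with $k\in\N^3$. By the min-max principle, the sum is bounded below by a Riemann sum for \eqref{eq:integral} with $\lambda=1$. Letting $b\to\infty$ proves the claim.
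\end{proof}

\subsection{Proof of Theorem \ref{thm:DH}}

The function $f$ is convex and lower semicontinuous, with conjugate $p(\cdot,0)$. Hence $f(c)$ is the supremum of the concave function $g(\mu)=\mu\cdot c-p(\mu,0)$. By Lemma \ref{lem:W} and $q\cdot c=0$, this function is invariant under $\mu\mapsto\mu+tq$. By (Q1) there is a unique $t$, depending continuously on $\mu$, for which the activities $z$ are neutral. We use this normalization.

Let $\Delta=\max_i|z_i/c_i-1|$. If $\Delta\le1/2$, Propositions \ref{prop:up} and \ref{prop:low} give, uniformly,
\[
g(\mu)=\sum_ic_i(e_i+T\log c_i-T)-T\sum_ic_i\,\varphi\Big(\frac{z_i}{c_i}-1\Big)-\frac{T\kappa(z)^3}{12\pi}+o(|c|^{3/2}).
\]
The second sum is at least $|c|\Delta^2/C$, while $|\kappa(z)^3-\kappa(c)^3|\le C|c|^{3/2}\Delta$. So the supremum of $g$ over $\{\Delta\le1/2\}$ has the asserted expansion. For small $c$, the values of $g$ on $\{\Delta=1/2\}$ are smaller than its value at $z=c$. By concavity, this supremum is the global one. \qed

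\section{Conclusion and Future Directions}

We have identified the effective free energy of the sharp interface solvation model at arbitrary concentration and temperature. Whether the solution is a dielectric or a conductor depends only on which charges are available. In the second case screening follows from the model with $B=0$, and the dilute free energy is explicit through the order $|c|^{3/2}$.

Several questions remain open. Theorem \ref{thm:screen} bounds the potential but gives no decay of correlations, and the forces between ions and cavities suggest that this decay is only algebraic. The $|c|^2$ term of $f$ should contain the interaction of two solutes that share a cavity, and it would be the first ion-specific correction to the limiting law. Under (Q0) one would like to recover the Clausius--Mossotti and Onsager formulas from $p(\mu,\mathbf E)$. Finally, we have not treated exactly prescribed particle numbers or ions of a single sign. In the latter case we expect an obstacle problem in place of \eqref{eq:dual}.

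\begin{thebibliography}{99}
\bibitem{ACO} G.~Alberti, R.~Choksi, and F.~Otto. Uniform energy distribution for an isoperimetric problem with long-range interactions. \emph{J. Amer. Math. Soc.} 22 (2009), 569--605.
\bibitem{BGW} S.~Banerjee, R.~B. Griffiths, and M.~Widom. Thermodynamic limit for dipolar media. \emph{J. Stat. Phys.} 93 (1998), 109--141.
\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.
\bibitem{BFL} A.~Braides, I.~Fonseca, and G.~Leoni. $\mathcal A$-quasiconvexity: relaxation and homogenization. \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 539--577.
\bibitem{BF} D.~C. Brydges and P.~Federbush. Debye screening. \emph{Comm. Math. Phys.} 73 (1980), 197--246.
\bibitem{BM} D.~C. Brydges and Ph.~A. Martin. Coulomb systems at low density: a review. \emph{J. Stat. Phys.} 96 (1999), 1163--1330.
\bibitem{DLL} S.~Dai, B.~Li, and J.~Lu. Convergence of phase-field free energy and boundary force for molecular solvation. \emph{Arch. Ration. Mech. Anal.} 227 (2018), 105--147.
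\bibitem{DH} P.~Debye and E.~H\"uckel. Zur Theorie der Elektrolyte. \emph{Phys. Z.} 24 (1923), 185--206.
\bibitem{DM} E.~B. Dynkin and A.~Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983), 739--745.
\bibitem{DSM} J.~Dzubiella, J.~M.~J. Swanson, and J.~A. McCammon. Coupling hydrophobicity, dispersion, and electrostatics in continuum solvent models. \emph{Phys. Rev. Lett.} 96 (2006), 087802.
\bibitem{FL} C.~Fefferman and R.~de la Llave. Relativistic stability of matter I. \emph{Rev. Mat. Iberoam.} 2 (1986), 119--213.
\bibitem{GG} J.~Ginster and P.~Gladbach. Solvation in the large box limit. arXiv:1806.05051, 2018.
\bibitem{Gr} R.~B. Griffiths. Free energy of interacting magnetic dipoles. \emph{Phys. Rev.} 176 (1968), 655--659.
\bibitem{Im} J.~Z. Imbrie. Debye screening for jellium and other Coulomb systems. \emph{Comm. Math. Phys.} 87 (1983), 515--565.
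\bibitem{JD} P.~K. Jha and K.~Dayal. Continuum limit of nonlocal electrostatics in random media. arXiv:2609.06354, 2026.
\bibitem{JQ} Y.~Jiang, Z.~Qiu, J.~Liu, H.~Hao, and X.-Y. Zhang. The thermodynamic limit of classical lattice dipoles in an applied field. arXiv:2612.10503, 2026.
\bibitem{Ke} T.~Kennedy. Debye--H\"uckel theory for charge symmetric Coulomb systems. \emph{Comm. Math. Phys.} 92 (1983), 269--294.
\bibitem{KL} R.~Koteck\'y and S.~Luckhaus. Nonlinear elastic free energies and gradient Young--Gibbs measures. \emph{Comm. Math. Phys.} 326 (2014), 887--917.
\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.} 210 (2017), 645--757.
\bibitem{Le} J.~L. Lebowitz. Statistical mechanics of Coulomb systems: from electrons and nuclei to atoms and molecules. arXiv:2202.01760, 2022.
\bibitem{LL} E.~H. Lieb and J.~L. Lebowitz. The constitution of matter: existence of thermodynamics for systems composed of electrons and nuclei. \emph{Adv. Math.} 9 (1972), 316--398.
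\bibitem{PS} O.~Penrose and E.~R. Smith. Thermodynamic limit for classical systems with Coulomb interactions in a constant external field. \emph{Comm. Math. Phys.} 26 (1972), 53--77.
\bibitem{SS} E.~Sandier and S.~Serfaty. From the Ginzburg--Landau model to vortex lattice problems. \emph{Comm. Math. Phys.} 313 (2012), 635--743.
\end{thebibliography}

\end{document}
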